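\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\rr}{\mathbf r}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Fourier decay for badly approximable points on planar curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for any positive weights, the badly approximable points on a smooth nondegenerate planar curve support measures with polynomial Fourier decay and dimension arbitrarily close to $1$. This carries Kaufman's theorem on badly approximable numbers over to the setting of Davenport's problem. As a consequence, the absolutely normal numbers that are badly approximable by quadratic numbers form a set of full Hausdorff dimension. Neither statement follows from the winning property. The proof combines a conditioned random walk on the space of lattices with effective equidistribution.
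\end{abstract}

\maketitle

\section{Introduction}

Let $\rr=(r_1,r_2)$ be a pair of \emph{weights}, by which we mean positive numbers with $r_1+r_2=1$. The set $\Bad(\rr)$ of \emph{$\rr$-badly approximable points} consists of those $(x_1,x_2)\in\R^2$ for which
\[
\inf_{q\ge1,\ p_1,p_2\in\Z}\ \max_{i=1,2}\,q^{r_i}|qx_i-p_i|>0.
\]
Davenport asked how many such points lie on a curve. Badziahin and Velani \cite{BV} showed that they have full dimension on every nondegenerate planar curve, and An, Beresnevich and Velani \cite{ABV} showed that they are winning there. In higher dimensions, full dimension is due to Beresnevich \cite{B}, and the absolute winning property on analytic nondegenerate curves to Beresnevich, Nesharim and Yang \cite{BNY}. The latter theorem has now been extended to analytic manifolds by Datta and Shao \cite{DS}, and its analogue for weighted matrices has been proved by Wu \cite{Wu}.

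The badly approximable \emph{numbers} are also large in a second sense, which games do not detect. Kaufman \cite{Ka} showed that they support measures whose Fourier transform decays like a power; see \cite{QR,JS} for refinements. Such measures produce absolutely normal numbers with bounded partial quotients, and they are the main tool in the work of Pollington and Velani \cite{PV} on Littlewood's conjecture. These constructions rest on the product structure of continued fractions. No such structure is known for badly approximable points on a curve, which leads to the following question.

\begin{prob}\label{p1}
Do the $\rr$-badly approximable points on a nondegenerate curve support a measure with polynomial Fourier decay?
\end{prob}

We answer this in the plane. A $C^\infty$ map $\varphi=(\varphi_1,\varphi_2):U\to\R^2$ on an open interval $U$ will be called \emph{nondegenerate} if $\varphi_1'\varphi_2''-\varphi_1''\varphi_2'$ is not identically zero. Write $e(x)=e^{2\pi ix}$.

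\begin{thm}\label{main}
For every pair of weights $\rr$ there is $\eta>0$ with the following property. Let $\varphi:U\to\R^2$ be nondegenerate and let $\eps>0$. Then some compact subset of $\varphi^{-1}(\Bad(\rr))$ carries a Borel probability measure $\nu$ such that
\begin{align}
\nu(B)&\ll|B|^{1-\eps}&&\text{for all intervals $B\subset\R$ with $|B|\le1$},\label{frost}\\
\int e(kx)\,d\nu(x)&\ll|k|^{-\eta}&&\text{for all }k\in\R\setminus\{0\},\label{dec1}\\
\int e(\mathbf k\cdot\varphi(x))\,d\nu(x)&\ll\|\mathbf k\|^{-\eta}&&\text{for all }\mathbf k\in\R^2\setminus\{\mathbf0\}.\label{dec2}
\end{align}
\end{thm}

Note that $\eta$ depends neither on the curve nor on $\eps$. The conclusion is of a different kind from that of \cite{BNY}, but the range is narrower: we obtain it only for planar curves, and for one pair of weights at a time. The obstacle is described in \S\ref{final}.

\subsection{Comparison with the winning property}

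We recall the following consequence of the criterion of Davenport, Erd\H os and LeVeque \cite{DEL}.

\begin{lemma}\label{del}
Let $\nu$ be a probability measure on $\R$ satisfying \eqref{dec1} for some $\eta>0$, and let $n_1<n_2<\cdots$ be integers. Then $(n_ix)_{i\ge1}$ is uniformly distributed modulo $1$ for $\nu$-almost every $x$. In particular, $\nu$-almost every $x$ is absolutely normal, that is, normal to every base.
\end{lemma}

The numbers that are not normal to base $2$ form an absolute winning set; see \cite{BFKRW}. Thus an absolute winning set need not carry any measure as in \eqref{dec1}, and Theorem~\ref{main} cannot be deduced from the winning property.

\subsection{Corollaries to the main theorem}

\begin{cor}\label{cor1}
The measure $\nu$ in Theorem~\ref{main} can be chosen so that the following holds. If $f$ is a $C^2$ function on an open subset of $U$ and $f'$ has no zeros, then $f(x)$ is absolutely normal for $\nu$-almost every $x$ in the domain of $f$.
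\end{cor}

This is proved in \S\ref{proof}. Next, let $\cB_2$ be the set of real $\xi$ for which there is $c>0$ such that $|P(\xi)|\ge cH(P)^{-2}$ for all nonzero $P\in\Z[x]$ of degree at most $2$. Here $H$ denotes the naive height. Every $\xi\in\cB_2$ satisfies $|\xi-\alpha|\gg H(\alpha)^{-3}$ for all real algebraic $\alpha$ of degree at most $2$. Moreover, $\cB_2$ is the preimage of $\Bad(\frac12,\frac12)$ under $x\mapsto(x,x^2)$. See \cite{B} for both facts.

\begin{cor}\label{cor2}
The transcendental numbers $\xi\in\cB_2$ such that every irrational element of the field $\Q(\xi)$ is absolutely normal form a set of Hausdorff dimension $1$ in every open interval.
\end{cor}

\begin{proof}
Take $\varphi(x)=(x,x^2)$ on the given interval. By \eqref{frost}, $\nu$ has no atoms. Apply Corollary~\ref{cor1} to each of the countably many nonconstant $f\in\Q(x)$, away from its poles and critical points. This shows that the set in question has full $\nu$-measure. By \eqref{frost} its dimension is at least $1-\eps$, and $\eps$ is arbitrary.
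\end{proof}

We are not aware of an earlier proof that $\cB_2$ contains even one absolutely normal number.

\subsection{Outline of new ideas}

The measure $\nu$ is the law of the limit of a random walk with shrinking steps. Each step is conditioned so that an associated lattice $\Lambda$ stays in a compact set. To avoid positions from which the walk cannot continue, we also monitor $\Lambda$ under a second diagonal flow. This device comes from \cite{BNY}, and we express it through a height function in the manner of Eskin, Margulis and Mozes \cite{EMM}.

A Fourier coefficient of $\nu$ at frequency $k$ is then an average of local coefficients $\psi(\Lambda,K)$. Here $K$ is a small power of $k$, and $\psi$ depends on the past of the walk only through $\Lambda$ and $K$. Plancherel's theorem makes $\psi(\Lambda,K)$ small for \emph{each} lattice and \emph{most} frequencies. What we need is smallness for \emph{each} frequency and \emph{most} lattices.

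To exchange the quantifiers we let the contraction ratios be random, an idea that goes back to Salem \cite{Sa}. One step of the walk then averages over the frequency, while its effect on the lattice disappears on integrating against Haar measure (Proposition~\ref{L2}). Finally, Yang's effective version of Ratner's theorem \cite{Y} allows us to replace Haar measure by the distribution of $\Lambda$ along the curve.

\subsection{Notation and conventions}

We write $\|\cdot\|$ for the Euclidean norm on vectors, bivectors and matrices, and $|S|$ for Lebesgue measure. The notations $A\ll B$ and $A=O(B)$ both mean $|A|\le CB$ for some constant $C$. Put $G=\SL_3(\R)$, let $X=G/\SL_3(\Z)$ be the space of unimodular lattices, and let $m$ be its invariant probability measure. A function $f$ on $X$ is \emph{$L$-Lipschitz} if $|f(h\Lambda)-f(\Lambda)|\le L\|h-\Id\|$ for all $h\in G$ and $\Lambda\in X$.

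\section{A random walk along the curve}

\subsection{Preliminaries}

Interchanging the coordinates if necessary, we assume that $r_1\ge r_2$. Choose a compact interval $J\subset U$ on which neither $\varphi_1'$ nor $\varphi_1'\varphi_2''-\varphi_1''\varphi_2'$ vanishes. We take $J$ small enough for Proposition~\ref{global} below, and let $I$ be its middle half. Put $\omega=\frac{3r_2}{2(1+r_1)}\in(0,\frac12]$ and
\[
a(t)=\diag(e^{t/2},e^{-t/2},1),\qquad c(s)=\diag(e^{s/3},e^{s/3},e^{-2s/3}),
\]
\[
g(t)=a(t)c(\omega t)=\diag\big(e^{t/(1+r_1)},e^{-r_1t/(1+r_1)},e^{-r_2t/(1+r_1)}\big).
\]
Further, let
\[
u(y)=\begin{pmatrix}1&y&0\\0&1&0\\0&0&1\end{pmatrix},\qquad
\Psi(x)=\begin{pmatrix}1&\varphi_1(x)&\varphi_2(x)\\0&\varphi_1'(x)&\varphi_2'(x)\\0&0&1/\varphi_1'(x)\end{pmatrix},
\]
and $\Lambda(x,t)=g(t)\Psi(x)\Z^3$. The matrix $c(s)$ commutes with $a(t)$ and $u(y)$, and $g(t)u(y)g(-t)=u(e^ty)$. Conjugation by $g(t)$, for $t\ge0$, expands norms by at most $e^t$.

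\begin{lemma}\label{lin}
Let $s,t\ge0$ and $|y|\le1$, and suppose that $x$ and $x+e^{-t}y$ lie in $J$. Then
\[
\Lambda(x+e^{-t}y,t+s)=h\,g(s)u(y)\Lambda(x,t),\qquad\text{where }\|h-\Id\|\ll e^{s-t}.
\]
\end{lemma}

\begin{proof}
Put $d=e^{-t}y$. By Taylor's formula, $\Psi(x+d)=(\Id+E)u(d)\Psi(x)$ with $E$ upper triangular. Here $E_{11}=0$, the rest of the first row of $E$ is $O(d^2)$, and the other entries are $O(d)$. Conjugation by $g(t+s)$ multiplies the entries of the first row by at most $e^{t+s}$. Since $r_1\ge r_2$, it does not enlarge the others.
\end{proof}

\subsection{Dani's correspondence}

For $\Lambda\in X$, let $\delta(\Lambda)$ be the least norm of a nonzero element of $\Lambda$ or of $\bigwedge^2\Lambda$, and define the height
\[
\Delta(\Lambda)=\delta(\Lambda)^{-1/10}.
\]
Its sublevel sets are compact by Mahler's criterion.

\begin{lemma}\label{dani}
If $x\in J$ and $\{\Lambda(x,t):t\ge0\}$ is bounded in $X$, then $\varphi(x)\in\Bad(\rr)$.
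\end{lemma}

\begin{proof}
With $\Psi_0(x)=\left(\begin{smallmatrix}1&\varphi(x)\\0&\Id\end{smallmatrix}\right)$ in place of $\Psi(x)$, this is the weighted form of Dani's correspondence; see \cite{Kl} and \cite[Lemma~2.2]{BNY}. The matrix $\Psi(x)\Psi_0(x)^{-1}$ is upper triangular with first row $(1,0,0)$. Its conjugates by $g(t)$, $t\ge0$, are therefore bounded, and the lemma follows.
\end{proof}

\subsection{Non-divergence and equidistribution estimates}

We shall use three estimates, which are proved in \S\ref{est}.

\begin{prop}[Local estimate]\label{local}
There is an absolute constant $C_1$ such that, for all $\Lambda\in X$ and $\tau\ge0$,
\[
\int_{-1/2}^{1/2}\Delta(a(\tau)u(y)\Lambda)\,dy\le C_1+C_1e^{-\tau/30}\big(\Delta(c(\tau/2)\Lambda)+\Delta(c(-\tau/2)\Lambda)\big).
\]
\end{prop}

\begin{prop}[Global estimate]\label{global}
If $J$ is small enough, then
\[
\int_J\Delta(c(s)\Lambda(x,t))\,dx\ll1\qquad\text{uniformly for $t\ge0$ and $|s|\le\omega t$.}
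\]
\end{prop}

\begin{prop}[Equidistribution]\label{equi}
There is $\kappa\in(0,1]$, depending only on $\rr$, with the following property. Let $\cK\subset X$ be compact and $L\ge1$. Suppose that $f:J\times X\to[0,1]$ vanishes outside $J\times\cK$ and is $L$-Lipschitz in each variable. Then, for $t\ge0$,
\[
\int_If(x,\Lambda(x,t))\,dx=\int_I\int_Xf(x,\Lambda)\,dm(\Lambda)\,dx+O(Le^{-\kappa t}).
\]
The implied constant depends only on $\rr$, $\varphi$, $J$ and $\cK$.
\end{prop}

\subsection{The construction of a suitable measure}\label{constr}

Put
\begin{equation}\label{par}
\beta=\min\{\kappa/16,\ \omega/2\},\qquad\eta=\beta/200.
\end{equation}
We may assume that $\eps\le\eta$. We choose, in this order, a large number $T\ge1/\eps$, a large number $M$ and a large integer $j_0$. From now on implied constants may depend on $T$ and $M$. Until the end of the proof of Proposition~\ref{mass} they do not depend on $j_0$.

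For $L\ge0$ define
\[
V^L(\Lambda)=\int_{-L}^Le^{-|s|/100}\Delta(c(s)\Lambda)\,ds.
\]
Conjugation by $c(s)$ expands norms by at most $e^{|s|}$. Hence
\begin{equation}\label{pert}
V^L(h\Lambda)=\big(1+O(e^L\|h-\Id\|)\big)V^L(\Lambda)\qquad\text{if }e^L\|h-\Id\|\le\tfrac12.
\end{equation}
Let $\chi$ be the continuous function that equals $1$ on $[0,1]$, is linear on $[1,2]$ and vanishes on $[2,\infty)$. For $j\ge j_0$ put
\[
L_j=\beta jT,\qquad w_j(\Lambda)=\chi\big(V^{L_j}(\Lambda)/M\big).
\]
By \eqref{pert}, $w_j$ is $O(e^{L_j})$-Lipschitz. Since $V^1\gg\Delta$ and $L_j\ge1$, all the $w_j$ are supported in one compact set $\cK$.

Let $x_{j_0}$ be uniformly distributed on the middle half of $I$. For $j>j_0$, let $y_j$ be uniform on $[-\frac12,\frac12]$ and $\tau_j$ be uniform on $[T,T+1]$. All these variables are independent. Set $t_{j_0}=j_0T$ and
\[
x_{j+1}=x_j+e^{-t_j}y_{j+1},\qquad t_{j+1}=t_j+\tau_{j+1},\qquad\Lambda_j=\Lambda(x_j,t_j).
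\]
Let $\cF_j$ be the $\sigma$-algebra generated by the variables of index at most $j$. We have
\begin{equation}\label{steps}
jT\le t_j\le j(T+1),\qquad|x_l-x_j|\le e^{-t_j}\quad(l\ge j),\qquad2^j\le e^{\eps jT}.
\end{equation}
Conditionally on all the $y_i$ and $\tau_i$, the point $x_j$ is uniformly distributed on a subinterval of $I$ of length $|I|/2$, provided $j_0$ is large. So every Borel function $f\ge0$ satisfies
\begin{equation}\label{dens}
\E f(x_j,t_j)\le\frac2{|I|}\sup_{jT\le t\le j(T+1)}\int_If(x,t)\,dx.
\end{equation}

We now weight the paths of the walk. Define
\[
Z_j=\E\big(w_{j+1}(\Lambda_{j+1})\mid\cF_j\big),\qquad q_{j+1}=\frac{w_{j+1}(\Lambda_{j+1})}{\max\{Z_j,1/2\}},
\]
and $W_j=w_{j_0}(\Lambda_{j_0})\,q_{j_0+1}\cdots q_j$. Then $\E(q_{j+1}\mid\cF_j)\le1$, with equality when $Z_j\ge\frac12$. Thus $(W_j)$ is a supermartingale, $\E W_j\le1$, and
\begin{equation}\label{Wbound}
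0\le W_j\le2^jw_j(\Lambda_j).
\end{equation}
Finally, define measures $\nu_j$ on $I$ by $\int f\,d\nu_j=\E\big(W_jf(x_j)\big)$.

\begin{prop}\label{mass}
For suitable $T$, $M$ and $j_0$, we have $\E W_j\ge\frac14$ and
\begin{equation}\label{loss}
0\le\E W_j-\E W_{j+1}\ll e^{-\eta jT}\qquad(j\ge j_0).
\end{equation}
\end{prop}

\begin{proof}
Observe that $c(s)g(\tau)u(y)=a(\tau)u(y)c(s+\omega\tau)$ and $|\omega\pm\frac12|\le1$. Integrating Proposition~\ref{local} over $s$ therefore gives
\[
\int_{-1/2}^{1/2}V^L(g(\tau)u(y)\Lambda)\,dy\le200C_1+2C_1e^{-\tau/50}\,V^{L+\tau}(\Lambda).
\]
Take $T$ so large that $2C_1e^{-T/50}\le\frac1{16}$, and take $M\ge3200C_1$. By Lemma~\ref{lin} and \eqref{pert}, for large $j_0$ we have
\[
V^{L_{j+1}}(\Lambda_{j+1})\le2V^{L_{j+1}}\big(g(\tau_{j+1})u(y_{j+1})\Lambda_j\big).
\]
Writing $L_j'=L_{j+1}+T+1$, we conclude that
\begin{equation}\label{drift}
\E\big(V^{L_{j+1}}(\Lambda_{j+1})\mid\cF_j\big)\le\tfrac18M+\tfrac18V^{L_j'}(\Lambda_j).
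\end{equation}

Let $R_j=V^{L_j'}(\Lambda_j)-V^{L_j}(\Lambda_j)$. If $W_j>0$ and $R_j\le M$, then $V^{L_j'}(\Lambda_j)\le3M$, so the right hand side of \eqref{drift} is at most $M/2$. Markov's inequality then gives $Z_j\ge\frac12$. Hence mass is lost at step $j$ only on the event $R_j>M$, and
\[
\E W_j-\E W_{j+1}\le2^j\,\E R_j/M.
\]
For large $j_0$ we have $L_j'\le\omega jT$. Proposition~\ref{global} and \eqref{dens} then give $\E R_j\ll e^{-L_j/100}=e^{-2\eta jT}$. As $2^j\le e^{\eta jT}$, this proves \eqref{loss}.

In the same way, $\E V^{L_{j_0}}(\Lambda_{j_0})$ is bounded independently of $T$, $M$ and $j_0$. So $\E W_{j_0}\ge\frac12$ once $M$ is large. Finally, choose $j_0$ so that the losses in \eqref{loss} sum to at most $\frac14$.
\end{proof}

\begin{prop}\label{limit}
The measures $\nu_j$ converge weakly to a measure $\nu_\infty$ of mass at least $\frac14$. This measure satisfies \eqref{frost}, and $\supp\nu_\infty\subset\varphi^{-1}(\Bad(\rr))$. If $f\in C^1(J)$ satisfies $|f|\le1$ and $|f'|\le k$, then
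\begin{equation}\label{tail}
\int f\,d\nu_\infty-\int f\,d\nu_l\ll ke^{-lT}+e^{-\eta lT}\qquad(l\ge j_0).
\end{equation}
\end{prop}

\begin{proof}
Since $f(x_j)$ is $\cF_j$-measurable and $(W_j)$ is a supermartingale,
\[
\big|\E\big((W_j-W_{j+1})f(x_j)\big)\big|\le\E W_j-\E W_{j+1}.
\]
Also $|f(x_{j+1})-f(x_j)|\le ke^{-jT}$. Summing over $j\ge l$ and using \eqref{loss} gives the convergence and \eqref{tail}.

Let $B$ be a short open interval, and let $j$ be the least integer with $e^{-jT}\le|B|$. Write $3B$ for the concentric interval of three times the length. For $l\ge j$, the supermartingale property and \eqref{steps}--\eqref{Wbound} give
\[
\nu_l(B)\le\nu_j(3B)\ll2^j|B|\ll|B|^{1-\eps}.
\]
Letting $l\to\infty$ proves \eqref{frost}.

If $W_l>0$, then $\Lambda_j\in\cK$ for $j_0\le j\le l$. By Lemma~\ref{lin} and \eqref{steps}, the lattices $\Lambda(x_l,t)$ with $j_0T\le t\le lT$ then lie in a compact set $\cK'$ that does not depend on $l$ or on the path. For each $t$, the condition $\Lambda(x,t)\in\cK'$ is closed in $x$. It therefore holds for all $x\in\supp\nu_\infty$ and all $t\ge j_0T$. Now apply Lemma~\ref{dani}.
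\end{proof}

\section{Estimates for local Fourier coefficients}

Fix integers $l>j\ge j_0$. We compare the steps of the walk between the indices $j$ and $l$ with those of a walk on $X$ that makes no reference to the curve. For $j\le i\le l$ put
\[
s_i=\tau_{j+1}+\dots+\tau_i,\qquad Y_i=\sum_{j<p\le i}e^{-s_{p-1}}y_p.
\]
Thus $t_i=t_j+s_i$, $x_i=x_j+e^{-t_j}Y_i$ and $|Y_i|\le1$. Given $\Lambda\in X$, let $\Lambda_i^*=g(s_i)u(Y_i)\Lambda$. Then
\[
\Lambda_j^*=\Lambda,\qquad\Lambda_{i+1}^*=g(\tau_{i+1})u(y_{i+1})\Lambda_i^*.
\]
By analogy with \S\ref{constr}, define
\[
Z_i^*=\int_T^{T+1}\!\!\int_{-1/2}^{1/2}w_{i+1}\big(g(\tau)u(y)\Lambda_i^*\big)\,dy\,d\tau,\qquad
q_{i+1}^*=\frac{w_{i+1}(\Lambda_{i+1}^*)}{\max\{Z_i^*,1/2\}}.
\]
The \emph{local Fourier coefficient} at $\Lambda\in X$ and $K\in\R$ is
\[
\psi_{j,l}(\Lambda,K)=\E\big(q_{j+1}^*\cdots q_l^*\,e(KY_l)\big).
\]
We have $\E(q_{j+1}^*\cdots q_l^*)\le1$. So $|\psi_{j,l}|\le1$, and $\psi_{j,l}$ is $2\pi$-Lipschitz in $K$.

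\begin{lemma}\label{compare}
Let $N=l-j$ and $A=N2^Ne^{L_l+N(T+1)}$. Then $\psi_{j,l}$ is $O(A)$-Lipschitz in $\Lambda$. Moreover, if $F\in C^2(J)$ is real valued and $|F''|\le k$, then
\[
\Big|\int e(F)\,d\nu_l\Big|\le\E\Big(W_j\big|\psi_{j,l}\big(\Lambda_j,e^{-t_j}F'(x_j)\big)\big|\Big)+O\big(Ae^{-jT}+ke^{-2jT}\big).
\]
\end{lemma}

\begin{proof}
The $q_i^*$ are built from values of the $O(e^{L_l})$-Lipschitz functions $w_i$ at lattices of the form
\begin{equation}\label{pts}
g(s)u(Y)\Lambda,\qquad0\le s\le N(T+1),\quad|Y|\le1.
\end{equation}
The denominators are at least $\frac12$, and $0\le q_i^*\le2$. So if each of the lattices \eqref{pts} is moved by an element of $G$ within distance $\rho$ of the identity, the product $q_{j+1}^*\cdots q_l^*$ changes by $O(N2^Ne^{L_l}\rho)$.

Replacing $\Lambda$ by $h\Lambda$ is such a move, with $\rho\ll e^{N(T+1)}\|h-\Id\|$. This gives the first claim.

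Now take $\Lambda=\Lambda_j$. The $q_i$ are given by the same formulae as the $q_i^*$, with $\Lambda(x_j+e^{-t_j}Y,t_j+s)$ in place of \eqref{pts}. By Lemma~\ref{lin}, this is a move with $\rho\ll e^{N(T+1)-t_j}$. Hence
\[
q_{j+1}\cdots q_l=q_{j+1}^*\cdots q_l^*+O(Ae^{-jT}).
\]
Also $F(x_l)=F(x_j)+e^{-t_j}F'(x_j)Y_l+O(ke^{-2jT})$. The second claim follows by conditioning on $\cF_j$.
\end{proof}

The next estimate is the source of all the cancellation.

\begin{prop}\label{L2}
If $N=l-j\ge2$, then for every $K\ne0$,
\[
\int_X|\psi_{j,l}(\Lambda,K)|^2\,dm(\Lambda)\ll\frac{2^N}{|K|}.
\]
\end{prop}

\begin{proof}
For fixed $\Lambda$, the function $\psi_{j+1,l}(\Lambda,\cdot)$ is the Fourier transform of a measure of mass at most $1$. This measure is the law of a sum $y_{j+2}+Y'$, with $Y'$ independent of $y_{j+2}$, weighted by a factor that is at most $2^N$. So it has a density bounded by $2^N$, and Plancherel's theorem gives
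\begin{equation}\label{planch}
\int_\R|\psi_{j+1,l}(\Lambda,K')|^2\,dK'\le2^N\qquad\text{for every }\Lambda\in X.
\end{equation}
Conditioning on the first step, we obtain
\[
\psi_{j,l}(\Lambda,K)=\E\Big(q_{j+1}^*\,e(Ky_{j+1})\,\psi_{j+1,l}\big(g(\tau_{j+1})u(y_{j+1})\Lambda,\ Ke^{-\tau_{j+1}}\big)\Big).
\]
Apply the Cauchy--Schwarz inequality and the bound $q_{j+1}^*\le2$, and integrate over $\Lambda$. Since $m$ is $G$-invariant,
\[
\int_X|\psi_{j,l}(\Lambda,K)|^2\,dm(\Lambda)\le4\int_X\int_T^{T+1}|\psi_{j+1,l}(\Lambda,Ke^{-\tau})|^2\,d\tau\,dm(\Lambda).
\]
By \eqref{planch} and the substitution $K'=Ke^{-\tau}$, the inner integral is at most $e^{T+1}2^N/|K|$.
\end{proof}

\section{Proof of the main theorem}\label{proof}

Let $\nu$ be $\nu_\infty$ normalised to have mass $1$. In view of Proposition~\ref{limit}, only \eqref{dec1} and \eqref{dec2} remain to be proved. Both follow from the next statement.

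\begin{prop}\label{phase}
Let $k\ge1$, and let $F\in C^2(J)$ be real valued with $|F'|+|F''|\le k$. Put $S=\{x\in I:|F'(x)|<k^{1-\beta}\}$. Then
\[
\int e(F)\,d\nu\ll k^{-\eta}+k^\eta|S|,
\]
where the implied constant does not depend on $F$ or $k$.
\end{prop}

\begin{proof}
We may assume that $k$ is large. Put
\[
j=\Big\lfloor\frac{(1-2\beta)\log k}T\Big\rfloor,\qquad l=\Big\lceil\frac{(1+\beta)\log k}T\Big\rceil,\qquad N=l-j.
\]
Then $NT=3\beta\log k+O(1)$. Since $1/T\le\eps\le\beta/200$ and $\beta\le1/16$, we have
\[
2^j\le k^\eps,\qquad2^N\ll k^\eps,\qquad A\le e^{L_l+N(T+3)}\ll k^{6\beta}.
\]
Moreover, for $jT\le t\le j(T+1)$,
\begin{equation}\label{range}
k^{1-2\beta}\ll e^t\le k^{1-2\beta+\eps}.
\end{equation}
For such $t$ define
\[
f_t(x,\Lambda)=w_j(\Lambda)\,\big|\psi_{j,l}\big(\Lambda,e^{-t}F'(x)\big)\big|.
\]
Combining \eqref{tail}, Lemma~\ref{compare}, \eqref{Wbound} and \eqref{dens}, we get
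\begin{equation}\label{reduce}
\int e(F)\,d\nu\ll k^{-\beta}+k^{-\eta}+k^{8\beta-1}+k^\eps\sup_t\int_If_t(x,\Lambda(x,t))\,dx.
\end{equation}

The function $f_t$ takes values in $[0,1]$ and vanishes outside $J\times\cK$. It is $O(k^{6\beta})$-Lipschitz in $\Lambda$ by Lemma~\ref{compare}, and $O(k^{2\beta})$-Lipschitz in $x$ by \eqref{range}. So Proposition~\ref{equi} applies. By \eqref{par}, its error term is
\[
O\big(k^{6\beta-\kappa(1-2\beta)}\big)=O(k^{-8\beta}).
\]
For $x\in I\setminus S$ we have $|e^{-t}F'(x)|\ge k^{\beta-\eps}$. Proposition~\ref{L2} and the Cauchy--Schwarz inequality then give
\[
\int_Xf_t(x,\Lambda)\,dm(\Lambda)\ll k^{\eps-\beta/2}.
\]
For $x\in S$ we use $f_t\le1$. Thus the last term of \eqref{reduce} is $O(k^{2\eps-\beta/2}+k^\eps|S|)$. Since $\eps\le\eta=\beta/200$, the proposition follows.
\end{proof}

To prove \eqref{dec1}, take $F(x)=\pm kx$ with $k\ge1$, so that $S=\emptyset$.

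To prove \eqref{dec2}, take $F=\mathbf k\cdot\varphi$ and $k=C\|\mathbf k\|$, with $C$ a suitable constant. The function $p=F'/k$ has $p''$ bounded uniformly in $\mathbf k$. Since $\varphi'$ and $\varphi''$ are linearly independent throughout $J$, we also have $|p|+|p'|\gg1$ uniformly. So $I$ splits into a bounded number of intervals, on each of which $|p|\gg1$ or $|p'|\gg1$. Hence $|S|\ll k^{-\beta}$, and \eqref{dec2} follows. This proves Theorem~\ref{main}.

\begin{proof}[Proof of Corollary~\ref{cor1}]
It suffices to treat a compact interval $B\subset J$ inside the domain of $f$. Extend $f|_B$ to a function $\tilde f\in C^2(J)$ whose derivative has no zeros. For $F=\lambda\tilde f$ and $k=C|\lambda|$, the set $S$ is empty when $|\lambda|$ is large. By Proposition~\ref{phase}, the image of $\nu$ under $\tilde f$ satisfies \eqref{dec1}. Now apply Lemma~\ref{del}.
\end{proof}

\section{Non-divergence and equidistribution estimates}\label{est}

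In this section $\lambda_1(\Lambda)$ denotes the length of a shortest nonzero vector of $\Lambda$.

\subsection{Proof of the local estimate}

We use the following special case of a theorem of Kleinbock and Margulis.

\begin{thm}[{\cite[Theorem~5.2]{KM}}]\label{km}
Let $0<\rho\le1$, and let $h:\R\to G$ be such that $h(y)$ and $\bigwedge^2h(y)$ are affine in $y$. Suppose that $\sup_{|y|\le1/2}\|h(y)\mathbf v\|\ge\rho$ for all nonzero $\mathbf v$ in $\Z^3$ or in $\bigwedge^2\Z^3$. Then, for all $\lambda>0$,
\[
\big|\{|y|\le\tfrac12:\lambda_1(h(y)\Z^3)<\lambda\}\big|\ll\lambda/\rho,
\]
with an absolute implied constant.
\end{thm}

The hypotheses are unchanged if $h(y)$ is replaced by its inverse transpose, since this interchanges vectors and bivectors. So the conclusion also holds with $\delta$ in place of $\lambda_1$. Integrating it gives
\begin{equation}\label{moment}
\int_{-1/2}^{1/2}\Delta(h(y)\Z^3)\,dy\ll\rho^{-1/10}.
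\end{equation}
For a vector $\mathbf v=(v_1,v_2,v_3)$ and a bivector $\mathbf w=(w_{12},w_{13},w_{23})$ we have
\begin{align*}
a(\tau)u(y)\mathbf v&=\big(e^{\tau/2}(v_1+yv_2),\ e^{-\tau/2}v_2,\ v_3\big),\\
a(\tau)u(y)\mathbf w&=\big(w_{12},\ e^{\tau/2}(w_{13}+yw_{23}),\ e^{-\tau/2}w_{23}\big).
\end{align*}
The suprema of their norms over $|y|\le\frac12$ are therefore $\gg e^{\tau/3}\|c(\tau/2)\mathbf v\|$ and $\gg e^{\tau/3}\|c(-\tau/2)\mathbf w\|$ respectively. Thus \eqref{moment} applies to the lattices $a(\tau)u(y)\Lambda$ with
\[
\rho\gg\min\big\{1,\ e^{\tau/3}\delta(c(\tau/2)\Lambda),\ e^{\tau/3}\delta(c(-\tau/2)\Lambda)\big\}.
\]
This proves Proposition~\ref{local}.\qed

\subsection{Proof of the global estimate}

The following is the case of planar curves in a theorem of Bernik, Kleinbock and Margulis.

\begin{thm}[{\cite[Theorem~1.4]{BKM}}]\label{bkm}
Let $J$ be a sufficiently small interval about a point where $\varphi'$ and $\varphi''$ are linearly independent. Suppose that $0<D\le1$, $K>0$, $Q_1\ge Q_2\ge1$ and $DKQ_2\le1$. Then the set of $x\in J$ for which
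\[
|p+\mathbf q\cdot\varphi(x)|<D,\qquad|\mathbf q\cdot\varphi'(x)|<K,\qquad|q_i|<Q_i\quad(i=1,2)
\]
has a solution with $p\in\Z$ and $\mathbf q\in\Z^2\setminus\{\mathbf0\}$ has measure
\[
\ll\max\big\{D,\ (DKQ_2)^{1/3}\big\}^{1/3}.
\]
\end{thm}

Write $c(s)g(t)=\diag(e^{\sigma_1},e^{\sigma_2},e^{\sigma_3})$. Then $\sigma_1+\sigma_2+\sigma_3=0$, and the condition $|s|\le\omega t$ gives $\sigma_1\ge0$ and $\sigma_2,\sigma_3\le0$. Let $\lambda>0$ be small. A nonzero vector of $c(s)\Lambda(x,t)$ of length less than $\lambda$ comes from some $(p,\mathbf q)\in\Z^3$ with $\mathbf q\ne\mathbf0$. This pair solves the system in Theorem~\ref{bkm} with
\[
D=\lambda e^{-\sigma_1},\quad K=\lambda e^{-\sigma_2},\quad Q_2=Ce^{-\sigma_3},\quad Q_1=C\max\{e^{-\sigma_2},e^{-\sigma_3}\}.
\]
Here $C\ge1$ depends only on $\varphi$ and $J$, and the bound for $q_1$ uses $|\varphi_1'|\gg1$. As $DKQ_2=C\lambda^2$, such points $x$ have measure $O(\lambda^{2/9})$.

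By Minkowski's theorem, $\delta(\Lambda)<\lambda\le1$ implies $\lambda_1(\Lambda)<2\lambda^{1/2}$. Therefore
\[
\big|\{x\in J:\delta(c(s)\Lambda(x,t))<\lambda\}\big|\ll\lambda^{1/9}.
\]
Since $\frac1{10}<\frac19$, Proposition~\ref{global} follows.\qed

\subsection{Proof of the equidistribution estimate}

We use Yang's theorem in the form below. It is obtained from \cite[Theorem~1.3]{Y} (numbered as in the arXiv version) by permuting the coordinates cyclically, which turns the element $a_0(\ell)$ of that paper into $c(-\ell/2)$. Our Diophantine hypothesis is stronger than the one required there.

\begin{thm}[Yang]\label{yang}
There are $\kappa_0>0$, $\sigma_0>0$ and a Sobolev norm $\|\cdot\|_S$ with the following property. Let $\sigma\ge\sigma_0$, and let $\Lambda\in X$ satisfy $\delta(c(s)\Lambda)\ge e^{-\sigma/10}$ for all $|s|\le\sigma$. Then, for all $f\in C_c^\infty(X)$,
\[
\int_{-1/2}^{1/2}f(a(\sigma)u(y)\Lambda)\,dy=\int_Xf\,dm+O\big(e^{-\kappa_0\sigma}\|f\|_S\big).
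\]
\end{thm}

Suppose that $f:X\to[0,1]$ is $L$-Lipschitz and supported in $\cK$. Convolve it with a smooth probability density on the ball of radius $\rho$ about the identity of $G$. This changes $f$ by $O(L\rho)$ and gives a function of Sobolev norm $O(\rho^{-d})$, for some absolute $d$. Taking $\rho=e^{-\kappa_1\sigma}$ with $\kappa_1=\kappa_0/(d+1)$, we see that Theorem~\ref{yang} holds for $f$ with the error term $O(Le^{-\kappa_1\sigma})$.

Now let $f$ be as in Proposition~\ref{equi}. We may assume that $t$ is large. Put $\sigma=\omega t/4\le t/8$ and
\[
\Lambda_x=c(\omega\sigma)\Lambda(x,t-\sigma).
\]
Translating $x$ by $e^{\sigma-t}y$, where $|y|\le\frac12$, changes $\int_If(x,\Lambda(x,t))\,dx$ by $O(e^{\sigma-t})$. We average over $y$ and apply Lemma~\ref{lin} to obtain
\begin{equation}\label{avg}
\int_If(x,\Lambda(x,t))\,dx=\int_I\int_{-1/2}^{1/2}f\big(x,a(\sigma)u(y)\Lambda_x\big)\,dy\,dx+O(Le^{2\sigma-t}).
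\end{equation}

If $\Lambda_x$ fails the hypothesis of Theorem~\ref{yang}, then $\Delta(c(s)\Lambda(x,t-\sigma))\gg e^{\sigma/100}$ for some integer $s$ with $|s|\le2\sigma$. Since $2\sigma\le\omega(t-\sigma)$, Proposition~\ref{global} shows that these $x$ have measure $O(\sigma e^{-\sigma/100})$. For all other $x$, the inner integral in \eqref{avg} equals
\[
\int_Xf(x,\Lambda)\,dm(\Lambda)+O(Le^{-\kappa_1\sigma}).
\]
This proves Proposition~\ref{equi} with $\kappa=\frac\omega4\min\{\kappa_1,\frac1{200}\}$.\qed

\section{Final remarks}\label{final}

The proof of Proposition~\ref{L2} uses only the invariance of Haar measure and is not tied to the dimension. The essential use of the planar setting is in Theorem~\ref{yang}. For curves in $\R^n$ with $n\ge3$, our approach to Problem~\ref{p1} would need a corresponding theorem with a polynomial rate in $\SL_{n+1}(\R)/\SL_{n+1}(\Z)$. To impose several conditions at once, it would need such a theorem on products of these spaces.

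For countably many conditions there is a further difficulty, because the decay exponent that the method gives shrinks with the rate of equidistribution.

\begin{prob}
Is there an absolutely normal number that is badly approximable by algebraic numbers of every degree?
\end{prob}

Our exponent $\eta$ is very small, and we have not tried to optimise it.

\begin{prob}
Determine the Fourier dimension of $\cB_2$.
\end{prob}

\end{document}
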